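\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\CF}{CF}
\DeclareMathOperator{\HF}{HF}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\BK}{\mathbb{K}}
\newcommand{\Act}{\mathbb{A}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\FC}{\mathfrak{C}}
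\newcommand{\fe}{\mathfrak{e}}
\newcommand{\hU}{\widehat{U}}
\newcommand{\hS}{\widehat{S}}
\newcommand{\pt}{\partial_t}
\newcommand{\ps}{\partial_s}
\newcommand{\Step}[1]{\medskip\noindent\textit{Step #1.}}

\title{The Complex Gradient Flow Equation without Tameness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a tame Morse Landau-Ginzburg model, D. Wang showed that stretching the neck in the complex gradient flow equation filters the Floer complex of two compact Lagrangian submanifolds, and that this filtration yields Seidel's spectral sequence. We prove this whenever the critical points are isolated and symplectic parallel transport is complete. The superpotential may grow arbitrarily fast, and its critical points may be degenerate and infinite in number. As a condition on the decay of the gradient, our hypothesis is sharp.

The proof rests on two facts. Instantons satisfy a H\"older estimate that does not depend on the superpotential, and the graph of the gradient flow degenerates into products of thimbles in a way that Floer theory can follow.
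\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\part{Introduction}

\section{Introduction}

\subsection{Motivation: the role of tameness}
Let $W=L+iH$ be a holomorphic function on an exact K\"ahler manifold $M$, and let $X,Y\subset M$ be closed exact Lagrangian submanifolds. The proposals of Donaldson-Thomas \cite{DT98}, Haydys \cite{Hay15} and Gaiotto-Moore-Witten \cite{GMW15} suggest that the Floer theory of $(M,W)$ should be built on the complex gradient flow equation
\begin{equation}\label{E.instanton}
\begin{gathered}
P:\R_t\times[0,R]_s\to M,\qquad \pt P+J\ps P+\nabla H=0,\\
P(t,0)\in X,\qquad P(t,R)\in Y.
\end{gathered}
\end{equation}
Its solutions, called \emph{instantons}, define the differential of a complex $\CF_R(X,Y)$. The generators, called \emph{solitons}, are the flowlines of $-\nabla L$ that travel from $X$ to $Y$ in time $R$. For large $R$ a soliton has to linger near some critical point $x$, and its action is roughly $R\cdot H(x)$. The complex is therefore filtered by the values of $H$ on $\Crit(W)$.

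The main theorem of Wang \cite[Theorems 1.7 and 1.9]{Wan22} identifies the spectral sequence of this \emph{geometric filtration} with Seidel's \emph{algebraic} spectral sequence \cite[Corollary 18.27]{Sei08},
\begin{equation}\label{E.Seidel}
\bigoplus_{x\in\Crit(W)}\HF(U_x,Y)\otimes\HF(X,S_x)\Rightarrow\HF(X,Y),
\end{equation}
where $S_x$ and $U_x$ are the stable and unstable thimbles of $x$. The theorem is proved for \emph{tame} models, a notion adapted from Fan-Jiang-Yang \cite{FJY18}. It assumes that $M$ has bounded geometry and $2c_1=0$, that $W$ is Morse with $H$ injective on $\Crit(W)$, and that
\begin{equation}\label{E.tame}
C^{-1}\psi_M<|\nabla H|+1<Ce^{a\psi_M}
\end{equation}
for a proper Lipschitz function $\psi_M$. Both inequalities enter the $C^0$-estimate for \eqref{E.instanton}. They already fail for the standard Lefschetz fibration on an $A_d$ Milnor fiber with its induced metric \cite[Example 2.5]{Wan22}. They also rule out the primitives of holomorphic 1-forms with infinitely many zeros, which appear in the Picard-Lefschetz-Novikov theory proposed in \cite[Section 1.7]{Wan22}.

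In this paper we remove the upper bound in \eqref{E.tame} and the Morse condition, and we find the exact extent to which the lower bound can be relaxed.

\subsection{Main results}\label{S.results}
We work over a field $\BK$ of characteristic $2$. Complexes are ungraded. If $2c_1=0$ and the Lagrangian submanifolds are graded, then the maps in the theorems below preserve the degree.

In place of bounded geometry we ask that the metric be complete and that short loops satisfy an isoperimetric inequality (Definition \ref{D.LG}). Every closed complex submanifold of $\C^N$ qualifies. Our first result puts no condition on the holomorphic function $W$.

\begin{theorem}\label{T.defined}
For every Landau-Ginzburg model, every pair $X,Y$ of closed exact Lagrangian submanifolds and every $R>0$, the instantons of bounded energy remain in a compact subset of $M$. The complex $\CF_R(X,Y)$ is well-defined up to homotopy equivalence, and it computes the ordinary Floer cohomology $\HF(X,Y)$.
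\end{theorem}

We call $(M,W)$ \emph{complete} if its critical points are isolated and there is a proper function $\psi:M\to[0,\infty)$ which changes by at most $\ell$ under symplectic parallel transport along any path of length $\ell$ in $\C$. We call it \emph{generic} if moreover $W$ is Morse and $H$ is injective on $\Crit(W)$. Every complete model has arbitrarily small generic perturbations, called \emph{Morsifications} (Lemma \ref{L.Morse}).

For a complete model put $\psi_Y=\max_Y\psi$ and consider the finite set
\begin{equation}\label{E.levels}
\FC=\{H(x):\ x\in\Crit(W),\ \psi(x)\le\psi_Y+\diam W(X\cup Y)\}.
\end{equation}
As $R\to\infty$, all solitons have action within $o(R)$ of $R\cdot\FC$. For $b\notin\FC$, the geometric filtration $F^b\CF_R(X,Y)$ is spanned by the solitons of action greater than $Rb$. The \emph{geometric spectral sequence} is obtained by taking one $b$ in each gap of $\FC$.

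On the algebraic side, take any sufficiently large finite set of critical points $x_1,\dots,x_m$ of a generic model, ordered by $H$; Section \ref{S.thimbles} says explicitly how large. Their stable and unstable thimbles $\hS_j$ and $\hU_j$, bent at infinity, form directed $A_\infty$-categories $\sA$ and $\sB$, related by a bimodule $\Delta$. Let $\sP$ and $\sQ$ be the dg-categories of finite left $\sA$-modules and finite right $\sB$-modules. A closed exact Lagrangian submanifold $Y$ defines objects ${}_\sA Y\in\sP$ and $Y_\sB\in\sQ$. Let $F^bY_\sB$ be the submodule supported on the $\hU_j$ with $H(x_j)>b$. The \emph{algebraic spectral sequence} is that of the filtration $\hom_\sQ(X_\sB,F^bY_\sB)$; cf. \cite[Remark 5.25]{Sei08}. If $W$ is not generic, these objects are formed from a small Morsification.

\begin{theorem}[The main result: short form]\label{T.short}
For every complete Landau-Ginzburg model and $R\gg1$, the geometric and the algebraic spectral sequences are isomorphic from the $E_1$-page on.
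\end{theorem}

This follows from the first part of the next theorem.

\begin{theorem}[The main result: full form]\label{T.main}
Let $(M,W)$ be complete, let $X,Y$ be closed exact Lagrangian submanifolds, and let $b_1,\dots,b_k\in\R\setminus\FC$. Form the algebraic objects from $W$ if it is generic, and otherwise from any sufficiently small Morsification of $W$.
\begin{enumerate}[label=$(\arabic*)$]
\item For all $R\gg1$ there is a quasi-isomorphism
\[
\CF_R(X,Y)\to\hom_\sQ(X_\sB,Y_\sB)
\]
which restricts to a quasi-isomorphism $F^{b_i}\CF_R(X,Y)\to\hom_\sQ(X_\sB,F^{b_i}Y_\sB)$ for each $i$. The left hand side is always the complex of $W$ itself.
\end{enumerate}
If $\Crit(W)$ is finite and all thimbles are used, then in addition:
\begin{enumerate}[label=$(\arabic*)$,resume]
\item the functor $\sA\to\sQ$ induced by $\Delta$ is cohomologically full and faithful;
\item the natural homomorphism $X_\sB\to\hom_\sP({}_\sA X,\Delta)$ is a quasi-isomorphism.
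\end{enumerate}
\end{theorem}

Tame models are complete. So are the Milnor fibers above, all K\"ahler models with the Palais-Smale property, all polynomials satisfying Malgrange's condition, and the primitives of holomorphic 1-forms in Example \ref{X.cover}.

In view of Theorem \ref{T.defined}, one might hope to drop every condition at infinity from Theorem \ref{T.main}. This is impossible, and the threshold can be located exactly. Fix a base point $o\in M$.

\begin{theorem}[Sharpness]\label{T.sharp}
Let $\kappa:[0,\infty)\to(0,\infty)$ be non-increasing.
\begin{enumerate}[label=$(\arabic*)$]
\item If $\int_0^\infty\kappa=\infty$, then Theorem \ref{T.main} holds for every K\"ahler model with $|\nabla H|\ge\kappa(\dist(o,\cdot))$ outside a compact set.
\item If $\int_0^\infty\kappa<\infty$, then there is a K\"ahler model with bounded geometry, $c_1=0$ and $|\nabla H|\ge\kappa(\dist(o,\cdot))$ everywhere, which contains a closed exact graded Lagrangian submanifold $X$. For $Y=X$, no spectral sequence \eqref{E.Seidel} exists.
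\end{enumerate}
\end{theorem}

\begin{remark}\label{R.models}
Our categories $\sA$ and $\sB$ count ordinary holomorphic polygons with boundary on thimbles. Those of \cite{Wan22} count instantons on surfaces with planar ends, and the comparison with holomorphic curves is left open in \cite[Section 13.9]{Wan22}. For tame models, Theorem \ref{T.short} and Wang's theorem together show that the two constructions give isomorphic spectral sequences. We do not construct a functor between the two versions of $\sB$. None of our proofs relies on \cite{Wan22}.
\end{remark}

\subsection{The idea of Theorem \ref{T.main}}
The energy $E(r)$ of an instanton on a disk of radius $r$ is controlled by boundary integrals, of $\lambda$ and of $W$. After an integration by parts along the circle, the latter is at most a multiple of $rE'(r)$, however large $W$ may be. Together with the isoperimetric inequality this gives Morrey's condition $E(r)\lesssim r^\alpha$, with constants independent of $W$. This proves Theorem \ref{T.defined}.

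The same estimate lets us deform the model until $W$ is generic and the flow $\phi_s$ of $-\nabla L$ exists for all time. Then $\CF_R(X,Y)$ becomes the ordinary Floer complex of $X$ and $\phi_{-R}(Y)$. As $R\to\infty$, the graph of $\phi_R$ converges to $\coprod_x S_x\times U_x$. We use this graph as the seam condition of a quilted strip, and show that a quilt of bounded energy cannot leave the sheet on which it starts. This computes the associated graded pieces of the action filtration, as modules. Three applications of the computation give the theorem.

\subsection{Relation with earlier work}
The geometric filtration and the three statements of Theorem \ref{T.main}, in the tame case, are due to Wang. Our Proposition \ref{P.key} plays the part of his vertical gluing theorem. The idea of flowing the diagonal is Donaldson's \cite[Remark 18.28]{Sei08}. Quilts are due to Wehrheim-Woodward \cite{WW10}, and quilted strips with markings were studied by Ma'u \cite{Mau15}. An isoperimetric inequality also enters the $C^0$-estimate of \cite{FJY18}, where it is combined with growth conditions.

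Generation by thimbles is known for Lefschetz fibrations with finitely many critical points and a standard structure at infinity, by work of Seidel \cite{Sei08}, Biran-Cornea \cite{BC17} and Ganatra-Pardon-Shende \cite{GPS24}. A quantitative version for cotangent bundles is used in \cite{ABC26}. Parts (2) and (3) of Theorem \ref{T.main} are statements of this familiar kind in a wider setting; the main new content is Theorem \ref{T.defined}, part (1) and Theorem \ref{T.sharp}. Extensions to degenerate and to curve-valued potentials are anticipated in \cite[Section 14]{KKS16} and \cite{Li26}.

\subsection{Future directions}
We treat only closed Lagrangian submanifolds. For a multivalued superpotential we therefore cover only those with a closed lift to the covering space, which is a part of the program in \cite[Section 1.7]{Wan22}. We do not discuss signs or non-isolated critical points. The argument uses the gradient flow as a diffeomorphism, so it does not apply to the infinite dimensional examples that motivate \cite{Wan22}.

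\subsection{Outline of the paper}
Part \ref{Part.inst} concerns instantons. Section \ref{S.LG} introduces complete models, Section \ref{S.compact} proves the H\"older estimate, and Section \ref{S.filtration} constructs the geometric filtration and proves Theorem \ref{T.defined}. Part \ref{Part.thimbles} concerns holomorphic polygons. Section \ref{S.FS} sets up the categories, Section \ref{S.diagonal} analyzes the graph of the flow, and Section \ref{S.proof} proves Theorem \ref{T.main}. Theorem \ref{T.sharp} is proved in Appendix \ref{S.sharp}.

\part{Instantons}\label{Part.inst}

\section{Complete Landau-Ginzburg Models}\label{S.LG}

\subsection{Definitions}
We allow non-integrable $J$, so that Morsifications are again models.

\begin{definition}\label{D.LG}
A \emph{Landau-Ginzburg model} consists of a connected exact symplectic manifold $(M,\omega=d\lambda)$, a compatible almost complex structure $J$ whose metric $g=\omega(\cdot,J\cdot)$ is complete, and a $J$-holomorphic function $W=L+iH$. We require constants $\ell_0,c_0>0$ such that
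\begin{equation}\label{E.iso}
\Big|\int_\gamma\lambda\Big|\le c_0\,\ell(\gamma)^2\quad\text{for every loop $\gamma$ of length }\ell(\gamma)\le\ell_0.
\end{equation}
\end{definition}

The inequality \eqref{E.iso} holds under bounded geometry, and it passes to closed complex submanifolds and to covering spaces. The Hamiltonian vector field $\xi_G$ of a function $G$ is defined by $dG=\omega(\cdot,\xi_G)$. Since $\nabla H=J\nabla L$, we have
\[
\xi_H=-\nabla L,\qquad\xi_L=\nabla H.
\]
A path in $M\setminus\Crit(W)$ is \emph{horizontal} if it is tangent to the span of $\nabla L$ and $\nabla H$. These are the paths of symplectic parallel transport.

\begin{definition}\label{D.complete}
The model is \emph{complete} if:
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} the critical points of $W$ are isolated, and $J$ is integrable near them;
\item\label{C2} there is a proper continuous function $\psi:M\to[0,\infty)$ such that $|\psi(\gamma(1))-\psi(\gamma(0))|\le\ell(W\circ\gamma)$ for every horizontal path $\gamma$.
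\end{enumerate}
\end{definition}

By continuity, \ref{C2} also applies to horizontal paths that end at critical points. Each sublevel set of $\psi$ contains finitely many critical points.

\subsection{Examples}
The following criterion uses the Agmon metric $|\nabla H|^2g$.

\begin{lemma}\label{L.criterion}
Let $J$ be integrable. Suppose that for each bounded $B\subset\C$ there is a non-increasing $\kappa>0$ with $\int_0^\infty\kappa=\infty$ such that $|\nabla H|\ge\kappa(\dist(o,\cdot))$ on $W^{-1}(B)$ outside a compact set. Then the model is complete.
\end{lemma}

\begin{proof}
Let $\psi(p)$ be the infimum of $\int|\nabla H||\dot\gamma|$ over all paths from $o$ to $p$. We have $|dW(v)|\le|\nabla H||v|$, with equality for horizontal $v$. This gives the inequality in \ref{C2}. A path from $o$ with $\int|\nabla H||\dot\gamma|\le\ell$ stays over the disk $B$ of radius $\ell$ about $W(o)$. If it reaches distance $r$ from $o$, then $\int_{r_B}^r\kappa\le\ell$ for a constant $r_B$. This bounds $r$, so $\psi$ is proper.

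Finally, $\psi$ is constant on each irreducible component of the analytic set $\Crit(W)$. These components are thus compact, and they are points because $\omega$ is exact.
\end{proof}

\begin{example}
Constant $\kappa$ gives the Palais-Smale condition, which holds for tame models and for proper $W$. It also holds for $W=y$ on the Milnor fiber $\{f(y)+z_1^2+\dots+z_n^2=0\}\subset\C^{n+1}$. Indeed,
\[
|\nabla H|^2=\frac{4|z|^2}{|f'(y)|^2+4|z|^2}
\]
tends to $1$ at infinity as long as $y$ is bounded. The choice $\kappa(r)=c/(1+r)$ covers the polynomials on smooth affine varieties that satisfy Malgrange's condition at every value.
\end{example}

\begin{example}\label{X.cover}
Let $M_0$ be a complete exact K\"ahler manifold satisfying \eqref{E.iso}, and let $\alpha$ be a closed holomorphic 1-form with $|\alpha|\ge c>0$ outside a compact set. Let $M\to M_0$ be a covering on which $\alpha=dW$. As above, $\alpha$ has finitely many zeros, so $|\alpha|^2g$ defines a complete length metric on $M_0$. Its lift to $M$ is proper by the Hopf-Rinow theorem. Hence $(M,W)$ is complete. Its critical values may be dense in $\C$.
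\end{example}

\subsection{Two deformations}

\begin{lemma}[Morsification]\label{L.Morse}
Let $(M,W)$ be complete and $\epsilon>0$. There is a generic complete model $(M,\lambda,J',W')$, with function $\psi'$, such that
\[
\tfrac12g\le g'\le2g,\qquad|W'-W|+|dW'-dW|+|\psi'-\psi|<\epsilon,
\]
and such that each $x'\in\Crit(W')$ satisfies $|W'(x')-W(x)|+|\psi'(x')-\psi(x)|<\epsilon$ for some $x\in\Crit(W)$. If $\Crit(W)$ is finite, so is $\Crit(W')$.
\end{lemma}

\begin{proof}
Choose a locally finite family of disjoint holomorphic coordinate balls $B_x$, $x\in\Crit(W)$. Take them so small that $W$ is almost constant on each, and that the intervals $\psi(B_x)$ have small total length. In $B_x$, add to $W$ a small generic linear function times a bump function equal to $1$ near $x$. The new critical points are non-degenerate, are finite in number, and lie where the bump function is $1$. Then add a much smaller constant times a bump function near each of them, one at a time, to make their imaginary parts distinct. This defines $W'$.

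Wherever $W'$ fails to be $J$-holomorphic, we can arrange that $dW'$ is close to a non-zero complex linear map. There $\ker dW'$ is symplectic, and $dW'$ maps its symplectic complement onto $\C$ preserving the orientation. Define $J'$ on the complement by pulling back $i$, and on $\ker dW'$ by the polar decomposition of $\omega$ with respect to $g$. This is a compatible structure close to $J$, and it equals $J$ wherever $W'$ is $J$-holomorphic.

Let $\psi'(p)$ be the measure of $[0,\psi(p)]\setminus\bigcup_x\psi(B_x)$. This function is close to $\psi$, is constant on each $B_x$, and varies no faster than $\psi$. A horizontal path of $W'$ splits into finitely many pieces, each of which lies in a ball or avoids the support of the perturbation. So \ref{C2} holds.
\end{proof}

The second deformation is the usual device of adding an area form from the base.

\begin{lemma}\label{L.tau}
For $\tau\ge0$ put $\lambda_\tau=\lambda+\tau L\,dH$. Then $(M,\lambda_\tau,J,W)$ is a model with metric $g_\tau\ge g$, and \eqref{E.iso} holds with constants independent of $\tau$. The horizontal paths do not depend on $\tau$. For $\tau>0$, the $g_\tau$-norm of $dH$ is at most $\tau^{-1/2}$.
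\end{lemma}

\begin{proof}
Since $W$ is holomorphic, $g_\tau=g+\tau(dL^2+dH^2)$. For a loop $\gamma$ we have $\tau|\int_\gamma L\,dH|\le\tau\,\ell(W\circ\gamma)^2$, which is at most the square of the $g_\tau$-length. The $g_\tau$-gradients of $L$ and $H$ are the old ones divided by $1+\tau|\nabla H|^2$. Their squared $g_\tau$-norm is $|\nabla H|^2/(1+\tau|\nabla H|^2)$.
\end{proof}

By Moser's argument, a closed exact Lagrangian submanifold $X$ extends for small $\tau$ to a smooth family of $\lambda_\tau$-exact ones $X_\tau$.

\section{Compactness}\label{S.compact}

\subsection{The perturbed equation}
In this section $(M,W)$ is any model. Fix primitives $h_X,h_Y$ of $\lambda$ on $X,Y$. Consider smooth families of compatible structures $J_z$ and functions $\delta H_z$, for $z\in\R\times[0,R]$, such that for some $\Lambda\ge1$,
\begin{equation}\label{E.bounded}
\Lambda^{-1}|v|^2\le\omega(v,J_zv)\le\Lambda|v|^2,\qquad|\nabla\delta H_z|\le\Lambda.
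\end{equation}
The perturbed version of \eqref{E.instanton} is
\begin{equation}\label{E.perturbed}
\pt P+J_z(\ps P+\nabla L-\xi_{\delta H_z})=0,\qquad P(t,0)\in X,\quad P(t,R)\in Y.
\end{equation}
A \emph{Floer datum} is such a family which is independent of $t$ and has $\delta H$ bounded. Its action functional is
\[
\Act(p)=h_Y(p(R))-h_X(p(0))-\int p^*\lambda+\int_0^R(H+\delta H_s)(p(s))\,ds.
\]
The action decreases in $t$ along a solution. The differential maps the limit at $t=+\infty$ to the limit at $t=-\infty$, so it raises the action.

A critical point $p$ of $\Act$ satisfies $|\dot p+\nabla L|\le\Lambda$. Expanding the square gives $\int|\dot p|^2\le\Lambda^2R+4\max_{X\cup Y}|L|$. Hence the critical points form a compact set, and their actions are bounded.

\subsection{The H\"older estimate}

\begin{proposition}\label{P.Holder}
Let $P$ solve \eqref{E.perturbed} with $\int|\pt P|^2\le E_0$. Then
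\[
\dist(P(z),P(z'))\le C|z-z'|^{\alpha/2}\quad\text{whenever }|z-z'|\le1.
\]
The constants $C,\alpha>0$ depend only on $E_0$, $R$, $\Lambda$, $\ell_0$, $c_0$, the geometry of $M$ near $X$ and $Y$, and $\max_{X\cup Y}|L|$. In particular, $P$ stays within a bounded distance of $X$.
\end{proposition}

\begin{proof}
We write $L,H$ also for their compositions with $P$. The energy density is
\begin{equation}\label{E.density}
\fe=|\pt P|^2+|\ps P|^2+|\nabla H|^2=|\pt P|^2+|\ps P+\nabla L|^2-2\ps L.
\end{equation}

\Step{1} By \eqref{E.bounded} and \eqref{E.perturbed}, $|\ps P+\nabla L|\le\Lambda|\pt P|+\Lambda$. Integrating \eqref{E.density}, we get for every $t_0$
\begin{equation}\label{E.unit}
\int_{[t_0-1,t_0+1]\times[0,R]}\fe\le E_1:=(1+2\Lambda^2)E_0+4\Lambda^2R+8\max_{X\cup Y}|L|.
\end{equation}

\Step{2} Put $\eta=\ps P+\nabla L-\xi_{\delta H_z}=J_z\pt P$. Then
\[
|\pt P|^2+|\eta|^2\le2\Lambda\,\omega(\pt P,\eta)\le2\Lambda\big(\omega(\pt P,\ps P)-\pt H\big)+2\Lambda^2|\pt P|.
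\]
Now use $2\Lambda^2|\pt P|\le\frac12|\pt P|^2+2\Lambda^4$ and $|\ps P+\nabla L|^2\le2|\eta|^2+2\Lambda^2$. With \eqref{E.density}, this gives
\begin{equation}\label{E.pointwise}
\fe\,dt\wedge ds\le4\Lambda\,P^*\omega+d(2L\,dt-4\Lambda H\,ds)+6\Lambda^4\,dt\wedge ds.
\end{equation}

\Step{3} Let $r_0=\min\{1,R/2\}$ and $z_0=(t_0,s_0)$. For $r\le r_0$, let $B_r$ be the intersection of the strip with the disk of radius $r$ about $z_0$. Assume that $B_r$ is a full disk or that $z_0$ lies on the boundary. Let $\gamma_r$ be the circular part of $\partial B_r$. Put $E(r)=\int_{B_r}\fe$, so that $E'(r)=\int_{\gamma_r}\fe$.

Along $\gamma_r$ we integrate by parts, replacing $L\,dt$ by $-(t-t_0)\,dL$ and $H\,ds$ by $-(s-s_0)\,dH$. For a half disk there are also endpoint terms and an integral over the diameter. These vanish for $H\,ds$, and for $L\,dt$ they involve only the values of $L$ on $X$ or $Y$. Therefore
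\begin{equation}\label{E.parts}
\Big|\int_{\partial B_r}L\,dt\Big|+\Big|\int_{\partial B_r}H\,ds\Big|\le2r\int_{\gamma_r}|\nabla H||dP|+Cr\le rE'(r)+Cr.
\end{equation}

The length $\ell$ of $P(\gamma_r)$ satisfies $\ell^2\le2\pi rE'(r)$. There is an $\ell_1>0$ such that $\ell\le\ell_1$ implies $\int_{B_r}P^*\omega\le C\ell^2$. For a full disk this follows from Stokes' theorem and \eqref{E.iso}. For a half disk, close up $P(\gamma_r)$ by a path of length at most $C\ell$ in $X$ or $Y$. By exactness, $\lambda$ has the same integral over this path as over the image of the diameter, so \eqref{E.iso} applies again.

If $\ell\le\ell_1$, then \eqref{E.pointwise} and \eqref{E.parts} give $E(r)\le C(rE'(r)+r)$. If $\ell>\ell_1$, then \eqref{E.unit} gives $E(r)\le E_1\le2\pi E_1\ell_1^{-2}\,rE'(r)$. So there is an $\alpha\in(0,\frac12]$ such that in both cases
\[
\alpha E(r)\le rE'(r)+r.
\]

\Step{4} The last inequality says that $(r^{-\alpha}E)'\ge-r^{-\alpha}$. Hence $r^{-\alpha}E(r)\le\rho^{-\alpha}E(\rho)+2$ for $r\le\rho$, as long as $B_\rho$ is of the allowed type. This proves $E(r)\le Cr^\alpha$ for boundary points and for points at distance at least $r_0/2$ from the boundary.

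Let $z_0$ have distance $d<r_0/2$ from the boundary. For $d\le r\le r_0/2$, the set $B_r$ lies in a half disk of radius $2r$. For $r<d$, take $\rho=d$. So $E(r)\le Cr^\alpha$ holds at every point. Now apply Morrey's Dirichlet growth theorem \cite[Theorem 7.19]{GT01} to the functions $\dist(P(\cdot),q)$, $q\in M$, reflected evenly across the boundary.
\end{proof}

\subsection{The standard theory}\label{S.standard}
Exactness excludes bubbling. So once the solutions of a Floer equation are confined to a compact set, the usual theory applies \cite{FHS95,MS12}, \cite[Chapter II]{Sei08}. We use it for instantons and for holomorphic polygons, in the following form.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} \emph{Transversality.} Data can be made regular by an arbitrarily small perturbation, supported in any open set containing the images of all solutions.
\item\label{F2} \emph{Invariance.} A change of data, or a compactly supported Hamiltonian isotopy of a boundary condition, induces a quasi-isomorphism of complexes, directed categories or modules. A change of Hamiltonian by $G_s$ gives continuation maps that lower the action by at most $\int\sup|G_s|\,ds$. They are mutually inverse up to homotopies that lower it by at most twice as much. A change of almost complex structures alone does not lower the action.
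\item\label{F3} \emph{Stability.} Let a regular problem be the $C^\infty_{loc}$-limit of a sequence of problems, in which the symplectic form and the boundary conditions may vary. Suppose that the solutions concerned have bounded energy and stay in a fixed compact set. Then the generators and the rigid solutions eventually correspond bijectively to those of the limit. This is Gromov-Floer compactness combined with the implicit function theorem.
\end{enumerate}

\section{The Geometric Filtration}\label{S.filtration}

\subsection{Filtered complexes}
We define $\CF_R(X,Y)$ using any regular Floer datum. Proposition \ref{P.Holder} applies to the differential, to continuation maps and to homotopies. So the homotopy type does not depend on the datum.

Fix finitely many \emph{thresholds} $a_i$, none of which is the action of an unperturbed soliton. For small $\delta H$, the generators of action greater than $a_i$ span a subcomplex. A \emph{filtered equivalence} is a quasi-isomorphism that restricts to a quasi-isomorphism on each step of the filtration. Over a field, such a map has a filtered homotopy inverse, and it induces an isomorphism of spectral sequences from $E_1$ on. By \ref{F2}, all Floer data with $\delta H$ sufficiently $C^1$-small give filtered equivalent complexes.

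\begin{lemma}\label{L.family}
Let $(\lambda_\tau,W_\tau,X_\tau,Y_\tau)$, $\tau\in[0,1]$, be a smooth family of models and of closed exact Lagrangian submanifolds in a fixed $(M,J)$. Assume that $g_\tau\ge g_0$ and that \eqref{E.iso} holds uniformly. If no $a_i$ is the action of a soliton for any $\tau$, then the filtered equivalence class of $\CF_R(X_\tau,Y_\tau)$ is independent of $\tau$.
\end{lemma}

\begin{proof}
Given $\tau_0$, choose a regular datum which is a small compactly supported perturbation of $(J,0)$, and extend it continuously to nearby $\tau$. The constants in Proposition \ref{P.Holder} are uniform in $\tau$, so all solutions stay in one compact set. By \ref{F3}, the filtered complexes for $\tau$ near $\tau_0$ are isomorphic. The class is thus locally constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.defined}]
Only the last assertion remains. Apply Lemma \ref{L.family}, with no thresholds, to $W_\tau=\tau W$. At $\tau=0$ we have the ordinary Floer complex.
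\end{proof}

\subsection{The action of a soliton}

\begin{lemma}\label{L.gap}
Let $(M,W)$ be complete. As $R\to\infty$, the solitons $p$ satisfy, uniformly,
\[
\Act(p)=R\cdot H(p)+O(\sqrt R)\qquad\text{and}\qquad\dist(H(p),\FC)\to0.
\]
This remains true, uniformly and with the same set $\FC$, for the models of Lemma \ref{L.tau} with $\tau$ small and for small deformations of $X$ and $Y$.
\end{lemma}

\begin{proof}
Let $D=\diam W(X\cup Y)$. A soliton is constant or horizontal, and $W\circ p$ is a segment of length at most $D$ on which $H$ is constant. So $p$ lies in the compact set $N=\{\psi\le\psi_Y+D\}$. Moreover,
\[
\int_0^R|\dot p|^2=\int_0^R|\nabla H|^2=L(p(0))-L(p(R))\le D.
\]
Thus $p$ has length at most $\sqrt{DR}$, which gives the first claim. It also contains a point of $N$ with $|\nabla H|^2\le D/R$, which gives the second. After a small deformation, $N$ is replaced by a slightly larger sublevel set containing the same critical points.
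\end{proof}

Hence $Rb_1,\dots,Rb_k$ are valid thresholds for $R\gg1$, and the geometric filtration of Section \ref{S.results} is well-defined.

\subsection{From instantons to holomorphic strips}

\begin{lemma}\label{L.strips}
Suppose that $|\nabla H|$ is bounded, so that the flow $\phi_s$ of $-\nabla L$ exists for all time. Suppose that $\phi_{-R}(Y)$ is transverse to $X$. Then $\CF_R(X,Y)$ is filtered equivalent to the ordinary Floer complex $\CF(X,\phi_{-R}(Y))$, in which an intersection point has the action of the corresponding soliton.
\end{lemma}

\begin{proof}
Choose a regular datum $(J_s,0)$ with $J_s=J$ outside a compact set. Let $\chi_n$ be a cutoff function which equals $1$ on the ball $B(o,n)$, is supported in $B(o,3n)$, and has $|\nabla\chi_n|\le1/n$. Since $H$ is Lipschitz, $|\nabla(\chi_nH)|$ is bounded independently of $n$.

For large $n$, the Hamiltonians $H$ and $\chi_nH$ have the same trajectories of duration $R$ starting on $X$. So they have the same solitons and the same actions. By Proposition \ref{P.Holder}, the instantons of both stay in a compact set independent of $n$. They therefore coincide for large $n$. Finally, if $\phi^n_s$ is the compactly supported flow of $\chi_nH$, then $u(t,s)=\phi^n_{-s}(P(t,s))$ is a holomorphic strip for $(\phi^n_s)^*J_s$ with boundary on $X$ and $\phi_{-R}(Y)$.
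\end{proof}

\part{Thimbles}\label{Part.thimbles}

\section{Fukaya-Seidel Categories}\label{S.FS}

In this section $(M,W)$ is complete and generic.

\subsection{Holomorphic polygons}
A \emph{vanishing path} is an embedded path in $\C$ that starts at a critical value, avoids the other critical values, and ends in a ray. By \ref{C2}, parallel transport along it cannot escape to infinity. So it defines a thimble, which is a Lagrangian copy of $\R^n$ on which $W$ is proper \cite[Lemma 1.13]{Sei03}. The rays $W(x)+[0,\infty)$ and $W(x)-[0,\infty)$ give the stable and unstable manifolds $S_x$ and $U_x$ of $-\nabla L$.

An \emph{admissible} Lagrangian submanifold is a closed exact one, or the image of a thimble under a compactly supported Hamiltonian isotopy. We consider finite collections of these whose rays are disjoint near infinity. All almost complex structures $J_z$ agree with $J$ outside a compact set. The next lemma combines two standard arguments.

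\begin{lemma}\label{L.confine}
Let $u$ be a $J_z$-holomorphic map of energy $E$ from a disk $\Sigma$ with boundary punctures, continuous on the closed disk.
\begin{enumerate}[label=$(\alph*)$]
\item Let $\Omega\subset\C$ be a closed half plane, or a finite disjoint union of compact convex sets, with $J_z=J$ over $\C\setminus\Omega$. Suppose that $W(u(\partial\Sigma))$ meets $\Omega$, and lies in the union of $\Omega$ and finitely many disjoint arcs that run from $\partial\Omega$ to infinity outside $\Omega$. Then $W(u(\Sigma))\subset\Omega$.
\item If a compact set $N$ contains $u(\partial\Sigma)$ and the support of $J_z-J$, then $u$ stays within distance $C(1+E)$ of $N$, where $C=C(\ell_0,c_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The function $w=W\circ u$ is holomorphic on $w^{-1}(\C\setminus\Omega)$. It is not constant on any component of this set, since the disk is connected and its image meets $\Omega$. So the image of $w$ is open and closed in the complement of $\Omega$ and the arcs. All components of this complement are unbounded, so the image misses them. By the open mapping theorem, it then also misses the arcs.

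(b) Let $p$ be a point of the image. Let $a(\rho)$ be the area of the part of $u$ in the ball $B(p,\rho)$, for $\rho<\dist(p,N)$. For almost every $\rho$, this part is bounded by loops of total length at most $a'(\rho)$. Stokes' theorem and \eqref{E.iso} give $a'\ge\min\{\ell_0,\sqrt{a/c_0}\}$. Since $0<a\le E$, this bounds $\rho$.
\end{proof}

\subsection{Directed categories and modules}
Let $V_1\prec\dots\prec V_r$ be an ordered collection as above. After small compactly supported Hamiltonian perturbations, its members are pairwise transverse and have no triple points. By Lemma \ref{L.confine} and Section \ref{S.standard}, it defines a directed $A_\infty$-category $\sC$. Here $\hom_\sC(V_i,V_j)$ is $\CF(V_i,V_j)$ for $i<j$, is $\BK$ for $i=j$, and is zero for $i>j$. The sides of a polygon are labeled anticlockwise, starting from the output.

A point $p\in V\cap V'$, as a generator of $\CF(V,V')$, has action $h_{V'}(p)-h_V(p)$. The energy of a polygon is the action of its output minus the sum of the actions of its inputs.

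A further admissible $K$ defines a right $\sC$-module $\CF(-,K)$ and a left $\sC$-module $\CF(K,-)$. They count the same polygons with a different corner as the output. So we can choose the data such that
\begin{equation}\label{E.dual}
\CF(-,K)=\CF(K,-)^\vee.
\end{equation}

\subsection{The categories $\sA$ and $\sB$}\label{S.thimbles}
Choose $A\ge1$ such that $X\cup Y$ lies in
\[
Q=\{p\in M:\ |L(p)|<A,\ |H(p)|<A\}
\]
and no critical point has $|L|=A$. Let $I_0$ be the finite set of critical points with $\psi\le\psi_Y+12A$. Let $I=\{x_1,\dots,x_m\}$ be \emph{any} finite set of critical points such that
\[
I_0\cap Q\subset I\subset Q,\qquad H(x_1)<\dots<H(x_m).
\]
Choose $A=A_0<A_1<\dots<A_m<A+1$ such that no point of $I_0$ has $A\le|L|\le A_m$. We define two thimbles at each $x_j$.
\begin{itemize}
\item The path of $\hU_j$ runs horizontally to the left, makes one monotone turn inside $\{A_{j-1}<-L<A_j\}$, and then runs vertically upwards.
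\item The path of $\hS_j$ runs horizontally to the right, makes one monotone turn inside $\{A_{m-j}<L<A_{m-j+1}\}$, and then runs vertically downwards.
\end{itemize}
There are countably many critical values, so a generic horizontal shift of each turn makes these into vanishing paths. The directed category of the collection
\begin{equation}\label{E.collection}
\hU_m\prec\dots\prec\hU_1\prec X\prec\hS_1\prec\dots\prec\hS_m\prec Y
\end{equation}
contains all the algebraic objects in Theorem \ref{T.main}. Namely, $\sB$ and $\sA$ are the subcategories on the $\hU_j$ and on the $\hS_j$, and
\[
\Delta(\hU_i,\hS_j)=\CF(\hU_i,\hS_j),\qquad X_\sB=\CF(-,X),\qquad{}_\sA X=\CF(X,-).
\]
Note that $\Delta(\hU_i,\hS_j)$ is $\BK$ for $i=j$ and zero otherwise. The phrase ``all thimbles are used'' in Theorem \ref{T.main} means that $I=\Crit(W)$.

\section{Flowing the Diagonal}\label{S.diagonal}

In this section $(M,W)$ is complete and generic, and $|\nabla H|$ is bounded.

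\subsection{The limit of the graph}
Equip $M\times M$ with the form $\widetilde\omega=(-\omega)\oplus\omega$, and consider the Lagrangian submanifolds
\[
\Gamma_R=\{(p,\phi_R(p)):p\in M\},\qquad\Gamma_\infty=\coprod_{x\in\Crit(W)}S_x\times U_x.
\]

We recall Shilnikov's lemma \cite{Den89}, which is also the local model for gluing Morse trajectories \cite[Section 18]{KM07}. Near a hyperbolic zero $x$ of a smooth vector field, choose coordinates $(y_s,y_u)$ in which the stable and unstable manifolds are the coordinate planes. There is a neighborhood $O$ of $x$ with the following property. For all small $(a_s,a_u)$ and all $R\gg1$, exactly one trajectory $[0,R]\to O$ has $y_s(0)=a_s$ and $y_u(R)=a_u$. As a function of $(a_s,a_u)$, the pair $(y_u(0),y_s(R))$ tends to zero in $C^\infty$ as $R\to\infty$.

\begin{lemma}\label{L.graph}
The components of $\Gamma_\infty$ are closed and form a locally finite family. As $R\to\infty$, $\Gamma_R$ converges to $\Gamma_\infty$ smoothly on compact sets, with multiplicity one.
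\end{lemma}

\begin{proof}
By \ref{C2}, the flowlines, broken or not, whose pair of endpoints lies in a given compact set all lie in one compact subset of $M$. This proves local finiteness. It also shows that a sequence of such flowlines with $R\to\infty$ has a subsequence converging to a flowline with at least one break. There is exactly one, since $H$ is constant along the flow and injective on $\Crit(W)$. So all limit points of $\Gamma_R$ lie in $\Gamma_\infty$.

Along a flowline with both ends near $x$, the function $L$ drops very little, so the flowline stays in $O$. Shilnikov's lemma now proves the assertion near $(x,x)$. For large $a$, the diffeomorphism $\phi_a\times\phi_{-a}$ moves any given compact subset of $S_x\times U_x$ close to $(x,x)$, and it maps $\Gamma_R$ to $\Gamma_{R-2a}$. This proves the assertion in general.
\end{proof}

\subsection{The associated graded modules}
Let $\sC$ be a directed category as in Section \ref{S.FS}. Let $K$ be admissible, and either closed or with a vertical ray. Assume that for each object $V$ of $\sC$, the set
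\begin{equation}\label{E.Z}
Z(V,K)=\{(p,q)\in V\times K:\ H(p)=H(q),\ L(p)\ge L(q)\}\quad\text{is compact.}
\end{equation}
This set contains $\Gamma_R\cap(V\times K)$ for all $0\le R\le\infty$.

Call $x\in\Crit(W)$ \emph{relevant} if $S_x$ meets some object of $\sC$ and $U_x$ meets $K$. By Lemma \ref{L.graph}, there are finitely many relevant points, and small compactly supported perturbations create no new ones. We make such a perturbation so that, for each relevant $x$, $S_x$ is in general position with the objects of $\sC$ and $U_x$ is transverse to $K$. By \eqref{E.Z}, the ray of such an $S_x$ is disjoint near infinity from those of the objects.

\begin{proposition}\label{P.key}
For $R\gg1$ there is a Lagrangian submanifold $K_R$, obtained from $K$ by a compactly supported Hamiltonian isotopy, with the following properties. If $K$ is closed, then $K_R=\phi_{-R}(K)$.
\begin{enumerate}[label=$(\alph*)$]
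\item The generators of $\CF(V,K_R)$ correspond to the points of $\coprod_x(V\cap S_x)\times(U_x\cap K)$. Those with label $x$ have action $R\cdot H(x)+o(R)$.
\item For each $b$, the generators with $H(x)>b$ span a submodule $F^b\CF(-,K_R)$.
\item The subquotient $\sG^x$ spanned by the generators with label $x$ is quasi-isomorphic, as a right $\sC$-module, to $\CF(U_x,K)\otimes\CF(-,S_x)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\Step{1: the filtration} Choose a function $\beta:\R\to\R$ with $0\le\beta'\le1$. We ask that $\beta'=1$ on an open interval containing all values of $H$ on the sets $Z(V,K)$, and that $\beta(H)$ vanish near the end of $K$. If $K$ is closed, take $\beta(H)=H$. The time $R$ map of the Hamiltonian $\beta(H)$ is $\varphi(p)=\phi_{R\beta'(H(p))}(p)$. Put $K_R=\varphi^{-1}(K)$. Only a compact part of $K$ moves. So we can cut off the Hamiltonian to make $\varphi$ compactly supported, without changing $K_R$ or the values of $\varphi$ on any prescribed compact set.

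If $p\in V\cap K_R$, then $(p,\varphi(p))\in Z(V,K)$, so $\varphi=\phi_R$ near $p$. The generators are thus the points $(p,q)$ of $\Gamma_R\cap(V\times K)$, and Lemma \ref{L.graph} gives the bijection in (a). With the primitive on $K_R$ suitably normalized, the action of such a point is that of the soliton from $p$ to $q$. It equals
\begin{equation}\label{E.action}
h_K(q)-h_V(p)-f_R(p,q),
\end{equation}
where $f_R$ is the integral of $\lambda-H\,ds$ along the flowline. The function $f_R$ is a primitive of $(-\lambda)\oplus\lambda$ on $\Gamma_R$. The proof of Lemma \ref{L.gap} gives the estimate in (a).

The generators of $\sC$ have actions independent of $R$, and energy is non-negative. So the module operations lower the action by a bounded amount at most. This proves (b).

\Step{2: cylindrical ends} Fix a relevant $x$, and choose data for $\CF(-,S_x)$ and $\CF(U_x,K)$. Let $\Omega$ be a large disk containing $W(x)$, outside of which these data and those of $\sC$ are standard and all the Lagrangian submanifolds project to disjoint rays. Take $a$ so large that $\Omega\subset\{|\operatorname{Re}|<a\}$.

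Let $O^+$ be a thin neighborhood of the disk $S_x\cap\{L\le a\}$ in $\{L\le a\}$. Let $O^-$ be a thin neighborhood of $U_x\cap\{L\ge-a\}$ in $\{L\ge-a\}$. Put $C^\pm=O^\pm\cap\{L=\pm a\}$ and
\[
N^\pm=O^\pm\cup\bigcup_{\sigma\ge0}\phi_{\mp\sigma}(C^\pm).
\]
Since $L$ is monotone along the flow, $N^\pm$ is an open subset of $M$ with a cylindrical end $C^\pm\times[0,\infty)$. We call the cylindrical coordinate $\sigma^\pm$ and extend it by zero over $O^\pm$. On the ends, $\omega$, $S_x$ and $U_x$ are invariant under translation. For large $a$ and thin $O^\pm$, the following hold.
\begin{enumerate}[label=(\roman*)]
\item The end of $N^+$ projects into a closed half strip that avoids $\Omega$ and all $W(V)$. The end of $N^-$ avoids $K$. Also $\beta'(H)=1$ on $N^+$.
\item No component of $\Gamma_\infty$ other than $S_x\times U_x$ meets the compact closure of any of the sets $N_T=\{\sigma^+,\sigma^-\le T\}\subset N^+\times N^-$.
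\end{enumerate}
For $T=0$, (ii) follows from local finiteness. It then holds for all $T$, because each $S_y\times U_y$ is invariant under the flow in the two factors separately.

Choose compatible structures $J^\pm$ on a neighborhood of $N^\pm$ which equal $J$ for $\sigma^\pm\le1$ and are translation invariant for $\sigma^\pm\ge2$. Given an integer $T$, we alter the data of $\sC$ and of $\CF(-,S_x)$ on a compact set over the half strip, so that they equal $J^+$ for $0<\sigma^+\le T+1$. By (i) and Lemma \ref{L.confine}(a), the polygons of $\sC$ never reach the altered region, so $\sC$ does not change. Likewise we make the data of $\CF(U_x,K)$ equal to $J^-$ for $0<\sigma^-\le T+1$. Small further perturbations restore regularity.

On $N_{T+1}$ we use the product metric of $J^+$ and $J^-$. All our data induce metrics equivalent to it, with constants independent of $T$.

\Step{3: quilts} Arrange that $\varphi=\phi_R$ on $\{\sigma^+\le T+1\}\subset N^+$. Consider pairs of maps
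\[
u:\R\times[-1,0]\to M,\qquad v:\R\times[0,1]\to M,\qquad v(t,0)=\varphi(u(t,0)),
\]
modulo simultaneous translation. The lower boundary of $u$ has $d\ge0$ punctures, and its arcs lie on an increasing sequence of objects of $\sC$. The upper boundary of $v$ lies on $K$. The map $u$ is holomorphic for the data of $\CF(-,S_x)$, and $v$ for the data of $\CF(U_x,K)$. The folded map
\[
f(t,s)=(u(t,-s),v(t,s)),\qquad s\in[0,1],
\]
is pseudoholomorphic in $(M\times M,\widetilde\omega)$, with its \emph{seam} $f(\cdot,0)$ on the graph of $\varphi$. So Section \ref{S.standard} applies to these quilts \cite{WW10}.

On the other hand, $u$ and $\varphi^{-1}\circ v$ fit together into one polygon with upper boundary on $K_R$. Its almost complex structure jumps along $s=0$ and equals $J$ outside a compact set, so Lemma \ref{L.confine} still applies. Deform the structure on the upper half until the jump disappears. By \ref{F2}, the module that counts quilts is quasi-isomorphic to $\CF(-,K_R)$, compatibly with the action filtration. We may therefore compute $\sG^x$ by counting the quilts whose two ends have label $x$.

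\Step{4: the seam stays in one sheet} By (ii) and Lemma \ref{L.graph}, for large $R$ the graph of $\varphi$ meets $N_{T+1}$ in a single sheet, which converges smoothly to $S_x\times U_x$. The generators with label $x$ lie in $N_0$. The oscillation of $f_R$ on that part of the sheet is bounded as $R\to\infty$. So by \eqref{E.action}, the quilts defining $\sG^x$ have energy at most a constant $E$, independent of $T$ and of all large $R$.

Because of the cylindrical ends, the pair $(N^+\times N^-,S_x\times U_x)$ has uniformly bounded geometry near $S_x\times U_x$. So there are constants $r,\hbar>0$, independent of $T$, with the following property for $R\gg1$. If the seam passes through a point $q$ of the sheet with $3\le\max\sigma^\pm(q)\le T$, then
\begin{equation}\label{E.hbar}
\int_{f^{-1}(B(q,r))}f^*\widetilde\omega\ge\hbar.
\end{equation}
This is the monotonicity lemma \cite{Sik94}, whose proof allows domain dependent structures. Indeed, by (i) the ball avoids all $V\times K$, so the boundary of $f$ inside it lies on the sheet. Choose a Darboux chart of uniform size in which the sheet is linear. Let $m(\rho)$ be the integral of $f^*\widetilde\omega$ over $f^{-1}(B(q,\rho))$, and let $\ell(\rho)$ be the length of $f$ on the boundary sphere. Stokes' theorem and the isoperimetric inequality for loops and for chords of the sheet give $m\le C\ell^2$. The coarea formula gives $\ell\le Cm'$. Since $f$ is not constant, $m>0$. Thus $(\sqrt m)'$ is bounded below, which proves \eqref{E.hbar}.

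The seam starts in $N_0$. If it leaves $N_T$, then it passes through points of the sheet with $\max\sigma^\pm=3,4,\dots,T$. For small $r$ the balls around these points are disjoint, so $E\ge(T-2)\hbar$. \emph{We now fix $T>2+E/\hbar$.} Then for $R\gg1$ the seam stays in $N_T$. Lemma \ref{L.confine}, applied to $u$ and to $v$, confines the whole quilt to a compact set independent of $R$. The same argument applies to the limiting seam condition $S_x\times U_x$.

\Step{5: the limit} With the seam on $S_x\times U_x$, the equations decouple. The map $u$ is a polygon for $\CF(-,S_x)$, and $v$ is a strip for $\CF(U_x,K)$. Before we divide by translations, the moduli space is a product of two regular moduli spaces, so it is regular. Each factor has positive dimension unless it consists of constant unpunctured strips. In a rigid quilt the dimensions add up to one. So one factor is a constant strip and the other is rigid modulo translation.

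Counting these quilts gives the operations
\[
\partial\otimes1+1\otimes\mu^1\qquad\text{and}\qquad1\otimes\mu^{d+1}\quad(d\ge1)
\]
on $\CF(U_x,K)\otimes\CF(-,S_x)$. By Step 4 and \ref{F3}, the counts defining $\sG^x$ are the same for $R\gg1$. This is unaffected by the arbitrarily small perturbation that makes the remaining quilts regular at a given $R$. This proves (c).
\end{proof}

\begin{remark}\label{R.reverse}
We can apply the proposition to $-W$. This reverses the inequality in \eqref{E.Z} and exchanges $S_x$ with $U_x$. Then $x$ is relevant if $U_x$ meets an object and $S_x$ meets $K$, and the graded pieces are $\CF(S_x,K)\otimes\CF(-,U_x)$.
\end{remark}

\section{Seidel's Spectral Sequence: Proof of Theorem \ref{T.main}}\label{S.proof}

\subsection{Some reductions}
We first reduce to a generic model. Let $\eta$ be the distance between $\{b_i\}$ and $\FC$. Let $W'$ be given by Lemma \ref{L.Morse}, with $\epsilon<\eta/8$. The set $\psi(\Crit(W))$ is closed and discrete. So for small $\epsilon$, the set \eqref{E.levels} of $W'$ lies within $\epsilon$ of $\FC$. By Lemma \ref{L.gap}, for $R\gg1$ no soliton of $W$ or of $W'$ has action within $\eta R/2$ of any $Rb_i$.

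A Floer datum $(J_s,\delta H)$ for $W'$ is the same thing as the Floer datum $(J_s,H'-H+\delta H)$ for $W$. By \ref{F2}, the continuation maps and homotopies between the two complexes lower the action by less than $\eta R/2$. Hence the complexes of $W$ and $W'$ are filtered equivalent, and we may assume that $W$ is generic.

Next we make $|\nabla H|$ bounded. The thimbles are the same for all the models of Lemma \ref{L.tau}. Fix perturbations and regular data for the collection \eqref{E.collection}, and deform them, together with $X$ and $Y$, smoothly in $\tau$ inside a compact set. By Lemma \ref{L.confine} and \ref{F3}, its directed category is unchanged for small $\tau$. By Lemmas \ref{L.gap} and \ref{L.family}, so is the filtered equivalence class of $\CF_R(X,Y)$, for all $R\gg1$. Fix such a $\tau>0$.

We are now in the setting of Section \ref{S.diagonal}. The same two lemmas, together with \ref{F2}, allow any further small Hamiltonian perturbations of $X$, $Y$ and the thimbles. We always determine the relevant critical points before perturbing the thimbles.

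\subsection{Local modules}
Let $V$ be $X$ or one of the $\hS_j$, and let $\sC$ be the directed category
\[
\hU_m\prec\dots\prec\hU_1\prec V.
\]
Every finite right $\sC$-module $\sN$ comes with a chain map
\[
\Phi_\sN:\sN(V)\to\hom_\sQ(V_\sB,\sN|_\sB),\qquad y\mapsto\big(\mu_\sN^{d+1}(y,\cdots)\big)_{d\ge1}.
\]
We say that $\sN$ is \emph{local} if $\Phi_\sN$ is a quasi-isomorphism. Both sides are exact in $\sN$. So local modules are closed under quasi-isomorphisms, under extensions, and under tensor products with finite complexes.

The module $\hom_\sC(\hU_l,-)^\vee$ is local. For this module, $\Phi$ is dual to the map
\[
V_\sB\otimes_\sB\hom_\sB(\hU_l,-)\to V_\sB(\hU_l)
\]
given by the bar resolution, which is a quasi-isomorphism.

\subsection{Quasi-units}

\begin{lemma}\label{L.unstable}
For each $x_l\in I$, the module $\CF(-,U_{x_l})$ is local.
\end{lemma}

\begin{proof}
By \eqref{E.dual}, it suffices to show that $\CF(U_{x_l},-)$ is quasi-isomorphic to $\hom_\sC(\hU_l,-)$.

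Let $c$ be a value of $L$ in the interior of the turn of $\hU_l$. Choose $\chi$ with $\chi=0$ on $(-\infty,c]$ and $\chi'>0$ on $(c,\infty)$. Move $\hU_l$ for a short time by the Hamiltonian $\chi(L)$. This moves only a compact part of $\hU_l$. It preserves $L$, fixes $x_l$, and makes $H>H(x_l)$ on the rest of $\hU_l$. Any two of $U_{x_l}$, $\hU_l$, $S_{x_l}$ then meet only at $x_l$.

Choose unitary coordinates on $T_{x_l}M$ in which the Hessian of $W$ is diagonal and positive. The three tangent spaces are then products of real lines. In the $j$-th coordinate these lines have the angles
\[
\pi/2>\pi/2-\epsilon_j>0,
\]
in this order. A holomorphic triangle with these boundary conditions has all its corners at $x_l$, so it has zero energy and is constant. The linearized operator at the constant triangle is injective for the same reason. It has index zero, because the angles decrease and span less than $\pi$ \cite[Proposition 11.13 and Example 11.20]{Sei08}. So the constant triangle is regular. Writing $e$ for the generator of $\CF(U_{x_l},\hU_l)$, we find that
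\begin{equation}\label{E.unitmap}
\mu^2(\cdot,e):\CF(\hU_l,K)\to\CF(U_{x_l},K)
\end{equation}
is an isomorphism for $K=S_{x_l}$. By \ref{F3}, this persists when a small perturbation removes the triple point.

Now let $K$ be any object of $\sC$ that comes after $\hU_l$. We apply Proposition \ref{P.key} to $K$ and the directed category $U_{x_l}\prec\hU_l$. The submanifold $K$ lies in $\{L>-A_{l-1}\}$. Before perturbation, the two objects coincide in that region, where they form a relatively compact set on which $H=H(x_l)$. Hence \eqref{E.Z} holds, and only $x_l$ can be relevant. So over this category, $\CF(-,K)$ is quasi-isomorphic to $\CF(U_{x_l},K)\otimes\CF(-,S_{x_l})$. It follows that \eqref{E.unitmap} is a quasi-isomorphism for this $K$ as well.

By the Yoneda lemma, $e$ defines a homomorphism $\hom_\sC(\hU_l,-)\to\CF(U_{x_l},-)$. On the objects after $\hU_l$ it is \eqref{E.unitmap}. On $\hU_l$ it sends the unit to $e$. On $\hU_j$ with $j>l$ both modules vanish, since $H>H(x_l)$ there. So it is a quasi-isomorphism.
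\end{proof}

\subsection{Stable thimbles}
In this subsection and the next, $V=X$.

\begin{lemma}\label{L.stable}
If $x_k\in I$ and $U_{x_k}$ meets $Y$, then $\CF(-,S_{x_k})$ is local.
\end{lemma}

\begin{proof}
The objects of $\sC$ lie in $\{L\le A'\}$ for some $A'<A$, and $S_{x_k}$ agrees with $\hS_k$ on $\{L\le A\}$. By Lemma \ref{L.confine}(a) and \ref{F1}, we may take all data to be standard on $\{L\ge A\}$. The two thimbles then bound the same polygons. So it suffices to show that $\CF(-,\hS_k)$ is local.

We apply Remark \ref{R.reverse} to $K=\hS_k$. The function $H$ is proper and bounded below on the objects of $\sC$, and it is proper and bounded above on $\hS_k$. So the compactness hypothesis holds. By Lemma \ref{L.unstable}, it remains to check that every relevant point $y$ belongs to $I$.

Since $U_y$ meets an object of $\sC$, we have $H(y)>-A$ and $L(y)>-A_m$. Since $S_y$ meets $\hS_k$, we have $H(y)<A$ and $L(y)<A_m$. Moreover, $y$ is joined to $Y$ by three horizontal paths, which run along $S_y$, along $\hS_k$ and along $U_{x_k}$. Their projections have lengths at most $2A+2$, $4A+1$ and $2A$. By \ref{C2},
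\[
\psi(y)\le\psi_Y+11A.
\]
So $y\in I_0$; the margin absorbs the small perturbations of $Y$ made above. Our choice of $A_m$ now gives $|L(y)|<A$. Thus $y\in I_0\cap Q\subset I$.
\end{proof}

\subsection{Identifying the two filtrations}
We prove part (1). Apply Proposition \ref{P.key} to $\sC$ and $K=Y$. The hypothesis \eqref{E.Z} holds because $H$ is proper on the objects of $\sC$. Put $Y_R=\phi_{-R}(Y)$ and $\sN=\CF(-,Y_R)$.

Let $x$ be relevant. Since $U_x$ meets $Y$, we have $|H(x)|<A$ and $L(x)>-A$. Since $S_x$ meets an object of $\sC$, we have $L(x)<A$. Hence $x\in Q$ and $\psi(x)\le\psi_Y+2A$, so $x\in I$. By Lemma \ref{L.stable} and Proposition \ref{P.key}(c), each $\sG^x$ is local. Therefore so is each $F^b\sN$. In other words,
\begin{equation}\label{E.final}
\Phi:F^b\sN(X)\to\hom_\sQ(X_\sB,F^b\sN|_\sB)
\end{equation}
is a quasi-isomorphism for every $b\ge-\infty$. These maps are the restrictions of the single map $\Phi_\sN$.

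Consider the left hand side. The labels of the generators of $\sN(X)$ have $H(x)\in\FC$. So for $R\gg1$, $F^{b_i}\sN(X)$ is spanned by the generators of action greater than $Rb_i$. By Lemma \ref{L.strips}, the filtered complex $\sN(X)$ is equivalent to $\CF_R(X,Y)$ with its geometric filtration.

Consider the right hand side. For relevant $x$, the thimble $S_x$ lies in $\{L>-A\}$. In that region $H=H(x_j)$ on $\hU_j$, so $S_x$ meets $\hU_j$ only if $x=x_j$. All generators of $\sN(\hU_j)$ thus have label $x_j$. This says that $F^b\sN|_\sB$ is precisely the algebraic filtration of the module $(Y_R)_\sB$.

Finally, \ref{F2} gives a quasi-isomorphism $(Y_R)_\sB\to Y_\sB$. Since $\sB$ is directed, it restricts to a quasi-isomorphism on each step of the algebraic filtration. Composing it with \eqref{E.final} proves part (1), and with it Theorem \ref{T.short}.

\subsection{Koszul duality and wall-crossing}
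Assume now that $I=\Crit(W)$. Let $V\prec K$ be any two of $X\prec\hS_1\prec\dots\prec\hS_m\prec Y$. We claim that
\begin{equation}\label{E.ff}
\Phi:\CF(V,K)\to\hom_\sQ(V_\sB,K_\sB)
\end{equation}
is a quasi-isomorphism. Apply Remark \ref{R.reverse} to $\sC$ and $K$. The only new case of the compactness hypothesis is $V=\hS_j$ and $K=\hS_k$ with $j<k$. It holds because the ray of $\hS_j$ lies strictly to the right of that of $\hS_k$. All critical points belong to $I$, so all graded pieces are local by Lemma \ref{L.unstable}. This proves the claim.

For $j<k$, \eqref{E.ff} shows that the functor $\sA\to\sQ$ is a quasi-isomorphism on $\hom_\sA(\hS_j,\hS_k)$. For $j\ge k$ this is immediate, because $(\hS_j)_\sB$ is one dimensional and supported at $\hU_j$, and $\sB$ is directed. This proves part (2).

Replacing $W$ by $-W$ exchanges the roles of $\sA$ and $\sB$. So \eqref{E.ff} also shows that
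\[
\CF(\hU_j,X)\to\hom\big(\CF(-,\hU_j),\CF(-,X)\big)
\]
is a quasi-isomorphism, where the target is formed in right $\sA$-modules. By \eqref{E.dual}, the target equals $\hom_\sP({}_\sA X,\Delta(\hU_j,-))$. The map counts the polygons with the cyclically ordered labels $\hU_j,X,\hS_{k_0},\dots,\hS_{k_d}$. It is therefore the linear term, at the object $\hU_j$, of the homomorphism in part (3). This completes the proof of Theorem \ref{T.main}. \qed

\appendix

\section{Sharpness: Proof of Theorem \ref{T.sharp}}\label{S.sharp}

Part (1) follows from Lemma \ref{L.criterion}. For part (2), extend $\kappa$ to the negative axis by the constant $\kappa(0)$, and put
\[
k(r)=\int_\R\frac{\kappa(r-y)}{\cosh y}\,dy,\qquad G(r)=\int_r^\infty k,\qquad f=G/k.
\]
The function $G$ is finite because $\int_0^\infty\kappa<\infty$. Since $\kappa$ is non-increasing and $\int_0^\infty dy/\cosh y>1$, we have $k\ge\kappa$. Differentiating the kernel gives $|k'|\le k$ and $|k^{(j)}|\le C_jk$. Hence $k(r)=-\int_r^\infty k'\le G(r)$, that is, $f\ge1$. Moreover,
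\[
(\log f)'=-1/f-k'/k
\]
is bounded together with all its derivatives.

Let $M=\R_r\times S^1_\theta$, with the metric $dr^2+f^2d\theta^2$ and the 1-form $\lambda=(\int_0^rf)\,d\theta$. By the above, $M$ is a complete exact K\"ahler manifold of bounded geometry. The function $W=G(r)e^{-i\theta}$ is holomorphic, and $|\nabla H|=k(r)$. Take $o$ on the circle $X=\{r=0\}$. Then $\dist(o,\cdot)\ge|r|$, so
\[
|\nabla H|\ge\kappa(\dist(o,\cdot))\quad\text{on all of }M.
\]
The circle $X$ is exact, and it is graded for the rotation invariant trivialization of $TM$. We have $\HF(X,X)\cong H^*(S^1;\BK)\ne0$. But $W$ has no critical points, so the left hand side of \eqref{E.Seidel} is zero. \qed

\end{document}
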